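# The adaptive Wynn algorithm without compactness, and a criterion for its consistency

Claude

*Autonomous unpublished manuscript*

**Abstract.** The adaptive Wynn algorithm re-estimates the parameter after each observation and chooses the next design point greedily. Its convergence was known only on compact parameter spaces and under strong identifiability assumptions. We prove three theorems.

- In the standard generalized linear models, the algorithm with the unrestricted maximum likelihood estimator is consistent, asymptotically optimal and asymptotically normal, for D-optimality, A-optimality and all other smooth Kiefer criteria.
- The same holds for Neyer's D-optimal sensitivity test, where the design region is also unbounded.
- In arbitrary smooth regression models on a finite design region, the algorithm converges from an identifying start whenever locally optimal designs identify their own parameter. This condition is necessary apart from a boundary case.

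## 1. The problem and previous results

An observation at $x\in\mathcal X$ carries information $f_\theta(x)f_\theta(x)^\top$ about $\theta\in\mathbb R^p$. A design is a probability measure $\xi$ on $\mathcal X$, with information matrix $M(\xi,\theta)=\int f_\theta f_\theta^\top d\xi$. Fix $q\in[0,\infty)$ and let $\phi$ be Kiefer's criterion:
$$\phi(M)=(\det M)^{1/p}\quad(q=0),\qquad \phi(M)=(p^{-1}\operatorname{tr}M^{-q})^{-1/q}\quad(q>0),$$
with $\phi=0$ on singular matrices. The cases $q=0,1$ are D- and A-optimality. A design is *optimal at $\theta$* if it maximizes $\phi(M(\xi,\theta))$. The criterion is concave and homogeneous of degree one. If $f_\theta(\mathcal X)$ is compact and spans $\mathbb R^p$, all optimal designs share one positive definite matrix $M_*(\theta)$ [18].

Let $\xi_n$ be the empirical measure of $x_1,\dots,x_n$, and put $V_n(\theta)=nM(\xi_n,\theta)$. After $n_0$ initial observations, the algorithm chooses
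$$x_{n+1}\in\arg\max_{x\in\mathcal X}\ f_{\theta_n}(x)^\top V_n(\theta_n)^{-q-1}f_{\theta_n}(x),\tag{W}$$
where $\theta_n$ is normally the current estimate $\hat\theta_n$. There is no forced exploration. The basic question is whether, under the true parameter $\theta^*$,
$$\hat\theta_n\to\theta^*\ \text{a.s.},\qquad M(\xi_n,\theta^*)\to M_*(\theta^*)\ \text{a.s.},\qquad \sqrt n(\hat\theta_n-\theta^*)\Rightarrow N\big(0,M_*(\theta^*)^{-1}\big).\tag{$*$}$$

Wynn [21] treated constant $\theta_n$ with $q=0$. The adaptive scheme goes back to Box and Hunter [3]. General theorems for adaptive designs assume that the information grows suitably [5, 14], or use a non-adaptive first stage of growing size [4]. For (W) itself, the best results we know are these.

- Pronzato [17] treated $q=0$, finite $\mathcal X$ and compact parameter space $\Theta$. He assumed *saturated identifiability*: the mean responses at any $p$ distinct points determine $\theta$.
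- Freise, Gaffke and Schwabe treated $q=0$ with compact $\mathcal X$ and $\Theta$, for generalized linear models [9] and under saturated identifiability [10]. They call compactness of $\Theta$ "somewhat disturbing but, presently, indispensable" [9]. Their later work [11] retains it.
- Li and Zhao [15] treated all $q\ge0$ and more general likelihoods. They assume finite $\mathcal X$, compact convex $\Theta$, and identifiability conditions on the individual experiments.

For sensitivity testing there are general consistency criteria [7], and limit theorems for the Bruceton, Robbins–Monro and Markovian Langlie designs [6]. We know of no proof of $(*)$ for Neyer's test [16].

## 2. Results

All ties are broken by fixed measurable rules.

### Generalized linear models on the whole parameter space

Let $\mathcal X\subset\mathbb R^p$ be a compact spanning set of regressor vectors. Given the past, $y_i$ has the exponential family density
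$$h_u(y)=\exp\{\tau(u)y-b(\tau(u))\},\qquad u=x_i^\top\theta^*.$$
Here $b''>0$, and $\tau$ is a $C^2$ map from $\mathbb R$ into the interior of the natural parameter interval, with $\tau'>0$. Put $w=(\tau')^2b''(\tau)$, so that $f_\theta(x)=w(x^\top\theta)^{1/2}x$. Assume:

- **(G1)** $\log h_u(y)$ is concave in $u$ for almost every $y$.
- **(G2)** $w$ has finite limits at $\pm\infty$, or the model is log-linear Poisson.
- **(G3)** $\mathcal X$ is subanalytic, or $\log w$ is Lipschitz, or the model is probit.

Conditions (G1) and (G2) hold for logit, probit and complementary log-log models, and for Poisson, negative binomial and gamma models with log link. Subanalytic regions include all finite unions of analytic images of compact semialgebraic sets. For logit, probit and Poisson models, every compact region is allowed.

**Theorem A.** *Assume (G1)–(G3). Use any design up to a finite stopping time $n_0$ at which the log-likelihood tends to $-\infty$ as $|\theta|\to\infty$. Afterwards use (W), with $\theta_n=\hat\theta_n$ the maximum likelihood estimator over $\mathbb R^p$. Then $(*)$ holds for every $\theta^*\in\mathbb R^p$ and every $q\ge0$.*

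The starting condition says only that the set of maximum likelihood estimates is nonempty and bounded.

### Neyer's sensitivity test

Let $P(y=1\mid x)=F(\alpha+\beta x)$ for $x\in\mathbb R$, where $F$ is the standard normal or logistic distribution function. Thus $\theta=(\alpha,\beta)$ and $f_\theta(x)=w(\alpha+\beta x)^{1/2}(1,x)^\top$, with $w=F'^2/(F(1-F))$.

Use any design up to a finite stopping time $n_0$ at which the data *overlap*, meaning that some success lies strictly below some failure. For $n\ge n_0$, let $\hat\theta_n$ maximize the likelihood over $\beta\ge0$. Put $\hat\mu_n=-\hat\alpha_n/\hat\beta_n$ and $\hat\sigma_n=1/\hat\beta_n$. If $\hat\beta_n=0$, take $\hat\sigma_n=\infty$ and any $\hat\mu_n$.

Let $I_n$ be the interval spanned by $x_1,\dots,x_n$. Let $\mu_n$ be the point of $I_n$ nearest to $\hat\mu_n$, and let $\sigma_n=\min(\hat\sigma_n,|I_n|)$. Apply (W) on $\mathbb R$ with $q=0$ and $\theta_n=(-\mu_n/\sigma_n,1/\sigma_n)$. This is the main phase of Neyer's test, including its data-dependent clipping. It is also the second phase of Wu and Tian's procedure [20].

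**Theorem B.** *For this procedure, $(*)$ holds for every $\theta^*$ with $\beta^*>0$.*

### Arbitrary nonlinear regression

Let $y_i=\eta(x_i,\theta^*)+e_i$, with i.i.d. errors of mean zero and variance $\sigma_e^2\in(0,\infty)$. Let $\mathcal X$ be a compact metric space and $\Theta\subset\mathbb R^p$ be compact. Assume that $\eta$ and its first two $\theta$-derivatives are jointly continuous for $\theta$ in a neighbourhood of $\Theta$. Put $f_\theta=\nabla_\theta\eta$.

Start with a fixed design that is nonsingular at every $\theta$, and use (W) with the least squares estimator over $\Theta$. The algorithm *succeeds* if the first two statements of $(*)$ hold at every $\theta^*\in\Theta$, and the third holds at interior points with covariance multiplied by $\sigma_e^2$.

A set $S\subset\mathcal X$ *identifies* $\theta$ if no other parameter has the same mean response throughout $S$. A design identifies $\theta$ if its support does. Define the *contact set*
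$$X_*(\theta)=\arg\max_x f_\theta(x)^\top M_*(\theta)^{-q-1}f_\theta(x).$$

**Theorem C.** *Let $q\ge0$.*

*(a) Let $\mathcal X$ be finite, let the errors have a density, and let the starting design identify every $\theta$. If, for every $\theta$, every design optimal at $\theta$ identifies $\theta$, then the algorithm succeeds.*

*(b) Conversely, let $\mathcal X$ be finite and let the errors have a positive density. If $\hat\theta_n$ is strongly consistent at every parameter, then $X_*(\theta)$ identifies $\theta$ for every $\theta$.*

*(c) For any compact $\mathcal X$, the algorithm succeeds if $\{z_1,\dots,z_p\}$ identifies $\theta$ whenever $f_\theta(z_1),\dots,f_\theta(z_p)$ are linearly independent.*

By the equivalence theorem [18], optimal designs are supported in $X_*(\theta)$. The criteria in (a) and (b) therefore differ only at parameters where an optimal design omits a contact point.

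The criterion in (a) is what an experimenter would need even if handed the optimal design in advance. Related conditions appear in Hu's Bayesian analysis of sequential designs [13] and in adaptive control [2].

For example, take $\mathcal X=\{1,2\}$, $\eta(x,\theta)=\theta^x$, $\Theta=[-a,1]$ with $0<a\le1$, Gaussian errors and $x_1=1$. Saturated identifiability fails for every $a$. The algorithm succeeds if $a<1/2$ and fails if $a>1/2$.

The hypothesis of (c) covers both saturated identifiability and generalized linear mean functions. We do not settle whether (a) extends to infinite regions.

**Conventions.** Positive constants $c,C$ may change from line to line. They may depend on the sample path, but not on $n$ or $N$. In Theorems A and B we condition on the initial data. Sections 3–7 prove the almost sure statements, and Section 8 proves asymptotic normality.

## 3. Two deterministic lemmas

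For a bounded map $f:\mathcal X\to\mathbb R^p$ with spanning range, put
$$\kappa(f)=\min_{|v|=1}\sup_x(v^\top f(x))^2>0,\qquad E(f)=\overline{\operatorname{conv}}\big(\pm f(\mathcal X)\big).$$
The Elfving set $E(f)$ contains the ball of radius $\kappa(f)^{1/2}$ about zero.

The first lemma says that the algorithm returns to a crowded place only when every direction is well informed. It develops the idea of [9, Lemmas 2.2–2.3].

**Lemma 1.** *Let $V=\sum_{i\le n}f(x_i)f(x_i)^\top$ be positive definite, and let $z$ maximize $f^\top V^{-q-1}f$. Then $|f(z)|^2\ge\kappa(f)$. If $m$ indices $i\le n$ satisfy $\gamma_if(x_i)-f(z)\in\frac12E(f)$ with $0<\gamma_i\le\gamma$, then*
$$\lambda_{\min}(V)\ge m\kappa(f)/(4\gamma^2).$$

*Proof.* Put $\lambda=\lambda_{\min}(V)$, $a=V^{-q-1}f(z)$ and $d=a^\top f(z)$. Using an eigenvector for $\lambda$ and the maximality of $z$,
$$\lambda^{-q-1}\kappa(f)\le d\le\lambda^{-q-1}|f(z)|^2.$$
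Cauchy–Schwarz gives $|a^\top f(x)|\le d$ for all $x$, hence $|a^\top e|\le d$ on $E(f)$. Each of the $m$ indices therefore has $a^\top f(x_i)\ge d/(2\gamma)$. Thus
$$md^2/(4\gamma^2)\le a^\top Va\le\lambda^{-q}d.$$
Combine this with the lower bound on $d$. ∎

**Lemma 2.** *Let $\mathcal X$ and $K$ be compact, let $f_\theta(x)$ be continuous on $\mathcal X\times K$, and let $f_\theta(\mathcal X)$ span $\mathbb R^p$ for each $\theta\in K$. Suppose (W) holds for $n\ge n_0$ with arbitrary $\theta_n\in K$.*

*(i) For every $t>0$, at most $C(1+t)$ indices $n\ge n_0$ satisfy $\lambda_{\min}V_n(\theta_n)\le t$.*

*(ii) Let $\theta'\in K$. Suppose that, along some sequence $N\to\infty$, we have $\#\{n<N:|\theta_n-\theta'|>\varepsilon\}=o(N)$ for each $\varepsilon>0$. Then $M(\xi_N,\theta')\to M_*(\theta')$ along that sequence.*

*Proof.* (i) Let $\kappa_0=\min_K\kappa(f_\theta)>0$. Partition $\mathcal X$ into finitely many cells on which every $f_\theta$ oscillates by at most $\sqrt{\kappa_0}/2$. At an index of the stated kind, Lemma 1 shows that the cell of $x_{n+1}$ contains at most $4t/\kappa_0$ earlier points. This happens at most $1+4t/\kappa_0$ times per cell.

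(ii) Write $V_n=V_n(\theta')$, $\phi_*=\phi(M_*(\theta'))$ and
$$d_n(x)=f_{\theta'}(x)^\top\nabla\phi(V_{n+1})f_{\theta'}(x).$$
The gradient $\nabla\phi(V)$ is a positive multiple of $V^{-q-1}$ and is invariant under scaling of $V$. Concavity and homogeneity give
$$\phi(V_{n+1})-\phi(V_n)\ge d_n(x_{n+1})\ge0,\qquad \max_x d_n(x)\ge\operatorname{tr}\big(\nabla\phi(V_{n+1})M_*(\theta')\big)\ge\phi_*.$$

Fix a small $\delta>0$. Consider $n<N$ with $|\theta_n-\theta'|\le\varepsilon$ and $\lambda_{\min}V_n(\theta_n)>\delta N$. For small $\varepsilon$ and large $N$, the matrices $V_{n+1}/N$ and $V_n(\theta_n)/N$ are uniformly close. Both lie in a compact set of positive definite matrices depending only on $\delta$. So $d_n$ is uniformly within $\delta$ of $f_{\theta_n}^\top\nabla\phi(V_n(\theta_n))f_{\theta_n}$, which $x_{n+1}$ maximizes. Hence $d_n(x_{n+1})\ge\phi_*-2\delta$.

By (i), this applies to all but $C\delta N+o(N)$ indices. Summing and letting $\delta\downarrow0$ gives $\phi(V_N/N)\to\phi_*$. Compactness and uniqueness of $M_*(\theta')$ finish the proof. ∎

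In particular, convergence of $\theta_n$ to $\theta^*$ implies the second statement of $(*)$.

## 4. A likelihood bound

This section covers Theorems A and B. Let $H$ be the parameter set, either $\mathbb R^p$ or $\{\beta\ge0\}$. Let $u_i(\theta)$ be the $i$th linear predictor and $u_i^*=u_i(\theta^*)$. In Theorem B, affine equivariance lets us assume $\theta^*=(0,1)$, so that $u_i^*=x_i$. Define
$$\ell_n(\theta)=\sum_{i\le n}\log\frac{h_{u_i(\theta)}(y_i)}{h_{u_i^*}(y_i)},\qquad R_n(\theta)=\sum_{i\le n}\rho(u_i(\theta),u_i^*),$$
where
$$\rho(u,v)=-\log\int\sqrt{h_uh_v}=\tfrac12b(\tau(u))+\tfrac12b(\tau(v))-b\big(\tfrac12\tau(u)+\tfrac12\tau(v)\big)\ge0.$$
Put $s=2$ for probit and $s=1$ otherwise.

**Lemma 3.** *Almost surely, $|\hat\theta_n|^s=O(\log n)$. Moreover, for each integer $k\ge1$ there are points $\theta_n^\circ\in H$ with*
$$|\theta_n^\circ-\hat\theta_n|=O(n^{-k}\log n),\qquad R_n(\theta_n^\circ)=O(\log n).$$

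The proof combines the method of mixtures [19], the square root of the likelihood ratio as in [22], and the shrinking argument of [1].

*Proof.* We first bound $\ell_{n_0}$ from above. For almost every $y$, the concave function $u\mapsto\log h_u(y)$ is bounded above. Otherwise it would tend to $+\infty$ at one end for a non-null set of $y$, contradicting Fatou's lemma. The starting condition makes $\ell_{n_0}$ tend to $-\infty$ at infinity in $H$. The same is therefore true of every later $\ell_n$, so $\hat\theta_n$ exists.

For some $c_0>0$,
$$\ell_{n_0}(\theta)\le C-8c_0|\theta|^s\quad\text{on }H.$$
For $s=1$ this follows from concavity. For binary responses put $\epsilon_i=2y_i-1$. Decay of the likelihood along every ray in $H$ gives $\min_{i\le n_0}\epsilon_iu_i(\theta)\le-c|\theta|$. For probit, $F(-t)\le e^{-t^2/2}$ for $t\ge0$ then gives the bound with $s=2$.

Each summand of $\frac12\ell_{n_0}+R_{n_0}$ has the form $\log(h_{\bar u}/h_{u_i^*})(y_i)$, where $\tau(\bar u)$ is the midpoint of the two natural parameters. It is therefore bounded above. Consequently
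$$Z_n=\int_H\exp\{\tfrac12\ell_n(\theta)+\tfrac12R_n(\theta)+c_0|\theta|^s\}\,d\theta$$
is finite at $n=n_0$. By the definition of $\rho$ it is a nonnegative supermartingale, so it is almost surely bounded.

Let $B$ be the closed ball of radius $1/2$ about $\theta^*$. We claim that $\inf_B\ell_n\ge-Cn$ almost surely. In Theorem A, $|\ell_n|\le C\sum_{i\le n}(1+|y_i|)$ on $B$, and the martingale strong law applies.

In Theorem B, call $i$ *discordant* if $\epsilon_ix_i<0$. This has conditional probability at most $F(-|x_i|)$. The martingale strong law therefore gives
$$\sum_{i\le n,\ i\text{ discordant}}(1+x_i^2)=O(n).\tag{1}$$
On $B$, the loss $-\log F(\epsilon_iu_i(\theta))$ is at most $C(1+x_i^2)$ for discordant $i$, and at most $C$ otherwise. This proves the claim.

Since $\ell_n(\hat\theta_n)\ge0$, concavity gives $\ell_n\ge-C$ on the ball $(1-n^{-k})\hat\theta_n+n^{-k}B\subset H$. This ball has volume $cn^{-kp}$. As $Z_n$ is bounded, some point $\theta_n^\circ$ of the ball satisfies
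$$\tfrac12R_n(\theta_n^\circ)+c_0|\theta_n^\circ|^s\le kp\log n+C.$$
Since $|\hat\theta_n|\le2|\theta_n^\circ|+C$ for $n\ge2$, all assertions follow. ∎

We will also use an elementary inequality. If $|z_i|\le L$ and $L\ge1$, then
$$\sum_i\min\{1,(z_i^\top v)^2\}\ge L^{-2}\min\{1,|v|^2\}\,\lambda_{\min}\Big(\sum_iz_iz_i^\top\Big).\tag{2}$$

## 5. Proof of Theorem A

The function $\rho(u,u_i^*)$ increases as $u$ moves away from $u_i^*$. It is locally bounded below by a quadratic, uniformly in $i$. Thus $\rho(u,u_i^*)\ge c\min\{1,(u-u_i^*)^2\}$. Lemma 3 gives
$$\sum_{i\le n}\min\{1,(x_i^\top(\hat\theta_n-\theta^*))^2\}\le C\log n,\qquad \max_{i\le n}w(x_i^\top\hat\theta_n)\le C\log n.\tag{3}$$
The second bound is trivial for bounded $w$. For Poisson it follows from $\rho(u,v)=\frac12(e^{u/2}-e^{v/2})^2$.

Lemma 3 still allows the fitted weights to differ across $\mathcal X$ by powers of $n$, or more. The next lemma replaces the comparability of weights that a compact parameter space would provide.

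**Lemma 4.** *Fix $\varepsilon,w_0,C_0>0$. For all large $N$ and all $\theta$ with $|\theta|^s\le C_0\log N$, there is a subspace $W$ such that*
$$\{x\in\mathcal X:w(x^\top\theta)\ge w_0\}\subset W,\qquad \{v\in W:|v|\le N^{-\varepsilon}\}\subset E(f_\theta).$$

*Proof.* For a tuple $z$ of at most $p$ points of $\mathcal X$, let $s_{\min}(z)$ be the smallest singular value of the matrix with these columns. Define
$$\zeta(\delta)=\inf_{z\text{ independent}}\ \max\{s_{\min}(z'):z_j'\in\mathcal X,\ |z_j'-z_j|\le\delta\text{ for all }j\}.$$
The linearly independent tuples of each length form a totally bounded set. They therefore have a finite $\delta$-net consisting of independent tuples. Hence $\zeta(\delta)>0$.

Let $S_0=\{x\in\mathcal X:w(x^\top\theta)\ge w_0\}$. If it is empty, take $W=\{0\}$. Otherwise put $S_j=\{x\in\mathcal X:\operatorname{dist}(x,S_0)\le j\delta\}$. The spans of these sets increase, so for some $j\le p$ the sets $S_j$ and $S_{j+1}$ have the same span $W$.

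Assume $W\ne\{0\}$, since otherwise we are done. Choose a basis of $W$ in $S_j$. Moving each point by at most $\delta$ gives a tuple in $S_{j+1}\subset W$ with $s_{\min}\ge\zeta(\delta)$. So $E(f_\theta)$ contains the ball in $W$ of radius
$$\zeta(\delta)\Big(p^{-1}\min_{x\in S_{p+1}}w(x^\top\theta)\Big)^{1/2}.\tag{4}$$
It remains to choose $\delta$.

Suppose $\log w$ is Lipschitz or the model is probit. Then $|(\log w)'(u)|\le C(1+|u|^{s-1})$, so $x\mapsto\log w(x^\top\theta)$ is $C\log N$-Lipschitz on $\mathcal X$. For a small fixed $\delta$, the minimum in (4) is at least $w_0N^{-\varepsilon}$. The radius is then at least $cN^{-\varepsilon/2}$.

Suppose $\mathcal X$ is subanalytic. Then $\zeta$ is definable in the structure of globally subanalytic sets. Every positive function of one variable definable there is bounded below by a power of its argument near $0+$ [8]. Take $\delta=1/((p+1)(1+|\theta|))$, so that $\zeta(\delta)\ge(\log N)^{-C}$. The minimum in (4) is at least
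$$\inf\{w(u'):|u-u'|\le1,\ w(u)\ge w_0\},$$
which is positive by (G2). In both cases (4) exceeds $N^{-\varepsilon}$ for large $N$. ∎

Fix a path on which Lemma 3 holds. Let $N$ be large, and put $\varepsilon=1/(10p)$ and $r=N^{-\varepsilon}$.

**Step 1: a crowded cell.** Partition $\mathcal X$ into $O(N^{1/5})$ cells of diameter at most $r^2$. Take the cell containing the most of $x_{n_0+1},\dots,x_N$, and let $z=x_{n+1}$ be the last of these points in it. The cell contains $m\ge cN^{4/5}$ earlier points. Write $\theta=\hat\theta_n$, $f=f_\theta$, $V=V_n(\theta)$ and $\kappa=\kappa(f)$.

By (3), all but $C\log N$ indices $i\le n$ satisfy $|x_i^\top(\theta-\theta^*)|\le1$. At least one such $x_i$ lies in the cell. Since $|\theta|r^2\le1$, the whole cell satisfies
$$|x^\top\theta|\le L:=2+\max_{x'\in\mathcal X}|x'^\top\theta^*|.$$
Let $w_0$ and $w_1$ be the minimum and maximum of $w$ on $[-L,L]$, and take $W$ from Lemma 4. It contains the cell and all but $C\log N$ of $x_1,\dots,x_n$.

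For $x_i$ in the cell, put $\gamma_i=(w(z^\top\theta)/w(x_i^\top\theta))^{1/2}\le(w_1/w_0)^{1/2}$. Then
$$\gamma_if(x_i)-f(z)=w(z^\top\theta)^{1/2}(x_i-z).$$
This vector lies in $W$ and has norm at most $r/2$, so it lies in $\frac12E(f)$. Lemma 1 gives
$$\lambda_{\min}(V)\ge cN^{4/5}\kappa.\tag{5}$$

**Step 2: $\kappa\ge r^2/4$.** Suppose not. Let $v$ be a unit vector attaining $\kappa$, and let $P$ be the orthogonal projection onto $W$. Since $v^\top e\le\sqrt\kappa$ on $E(f)$, we have $|Pv|\le\sqrt\kappa/r<1/2$.

Put $v'=v-Pv$, so $|v'|\ge1/2$. If $x_i\in W$, then $v'^\top f(x_i)=0$. If $x_i\notin W$, its weight is below $w_0$, so $|f(x_i)|\le C$ and $|v'^\top f(x_i)|\le C\sqrt\kappa/r$. Hence
$$\lambda_{\min}(V)\le4v'^\top Vv'\le C\kappa r^{-2}\log N\le C\kappa N^{1/5}\log N.$$
This contradicts (5).

**Step 3: consistency.** We now have $\lambda_{\min}(V)\ge cN^{3/5}$. The weight bound in (3) gives
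$$\lambda_{\min}\Big(\sum_{i\le N}x_ix_i^\top\Big)\ge cN^{3/5}/\log N.$$
This holds for every large $N$. By (2) and (3), $\hat\theta_N\to\theta^*$. Lemma 2, applied on a compact neighbourhood of $\theta^*$, gives convergence of the information matrices. ∎

## 6. Proof of Theorem B

Recall that $\theta^*=(0,1)$. The function $w$ is even and satisfies $w(v)\le Ce^{-|v|}$. We also need that
$$w(v)e^{v^2/2}\text{ is nondecreasing on }[0,\infty).\tag{6}$$
For logit, $(\log w)'(v)=-\tanh(v/2)\ge-v$. For probit, (6) is equivalent to $\chi:=F'(2F-1)-vF(1-F)\ge0$. Differentiation gives $\chi''=F'j$, where $j=2F-1-4vF'$ and $j'=(4v^2-2)F'$. Since $j(0)=0$ and $j(\infty)=1$, the function $\chi$ is first concave and then convex. As $\chi(0)=\chi(\infty)=0$, it is nonnegative.

At stage $n$, use the coordinates $t_i=(x_i-\mu_n)/\sigma_n$, and write $t=t_{n+1}$. Since $q=0$, rule (W) is unchanged if we use $f(v)=w(v)^{1/2}(1,v)^\top$ in these coordinates. This map vanishes at infinity, so Lemma 1 gives $|t|\le U$ for a constant $U$.

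**Step 1: the tested range grows at most polynomially.** Put $X_n=\max_{i\le n}|x_i|$. Always $X_{n+1}\le(1+2U)X_n$.

Suppose that $n$ is large and $|x_{n+1}|>X_n>n$. Since $|\mu_n|\le|x_1|+|\hat\mu_n|$ and $\sigma_n\le\hat\sigma_n$, we get
$$\hat\beta_nX_n\le2(|\hat\alpha_n|+U).$$
This also holds if $\hat\beta_n=0$. Lemma 3 now gives $|u_i(\hat\theta_n)|^s\le C\log n$ for all $i\le n$. Therefore the numbers $\psi_i=(F'/F)(\epsilon_iu_i(\hat\theta_n))$ lie in $[n^{-C},C\log n]$.

By (1), an index attaining $X_n$ is not discordant. Maximality of the likelihood over $\beta\ge0$, together with (1), gives
$$0\ge\partial_\beta\ell_n(\hat\theta_n)=\sum_{i\le n}\epsilon_ix_i\psi_i\ge X_nn^{-C}-Cn\log n.$$
So, for large $n$, $X_n$ can increase only while it is below a fixed power of $n$. Thus $\log(1+X_n)=O(\log n)$.

For binary responses, $\rho(u,v)\ge\frac12(F(u)-F(v))^2$. Lemma 3 with a sufficiently large $k$ now yields
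$$\sum_{i\le n}\big(F(u_i(\hat\theta_n))-F(x_i)\big)^2\le C\log n.\tag{7}$$

**Step 2: clipping produces an isolated point.** Let $N$ be large and $n_0\le n<N$. We claim that if $\sigma_n=|I_n|$, or if $\mu_n$ is an endpoint of $I_n$, then
$$\min_{i\le n}|t-t_i|\ge1/(2\log N).\tag{8}$$

Inverting the $2\times2$ information matrix shows that $t$ maximizes $w(v)Q(v)$, where
$$Q(v)=\sum_{i\le n}\omega_i(v-t_i)^2=v^2+2a_1v+a_2,\qquad \omega_i=\frac{w(t_i)}{\sum_{j\le n}w(t_j)}.$$
Evenness of $w$ gives $a_1t\ge0$. After a reflection, assume $a_1,t\ge0$. For $v>t$, maximality and (6) give $Q(v)/Q(t)\le e^{(v^2-t^2)/2}$. Also $Q(v)-Q(t)\ge v^2-t^2$. Letting $v\downarrow t$, we obtain
$$Q(t)\ge2,\qquad 2(t+a_1)\le tQ(t).\tag{9}$$

If $\sigma_n=|I_n|$, the $t_i$ lie in an interval of length one. By (9), one of them is at distance at least $\sqrt2$ from $t$. So all are at distance at least $\sqrt2-1$.

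If $\mu_n$ is an endpoint, the $t_i$ lie on one side of zero, one of them is zero, and not all are zero. Since $a_1\ge0$, all $t_i\le0$, and $a_1=\sum\omega_i|t_i|>0$. Put $L=2\log N$. Using $\omega_i\le w(t_i)/w(0)$, we find
$$a_2\le La_1+CNL^2e^{-L}\le La_1+1.$$
If $t\le1/L$, then $tQ(t)\le t(t^2+1)+a_1(2t^2+Lt)<2(t+a_1)$, contradicting (9). This proves (8).

**Step 3: a crowded cell.** Partition the line into intervals of length $(\log N)^{-3}$ in the coordinate $\operatorname{arsinh}x$. By Step 1, the first $N$ points occupy $O(\log^4N)$ cells. So for some $n_0\le n<N$, the point $x_{n+1}$ has $m\ge N/\log^5N$ predecessors in its cell. They satisfy
$$|x_i-x_{n+1}|\le C(1+|x_{n+1}|)/\log^3N.$$

We have $1/\sigma_n\le\hat\beta_n+1/|I_{n_0}|$ and $|\mu_n|\le|x_1|+\min(|\hat\mu_n|,|I_n|)$. Considering the two possible values of $\sigma_n$ and using Lemma 3, we get $(1+|x_{n+1}|)/\sigma_n\le C\log N$. Thus the $m$ predecessors satisfy $|t_i-t|\le C/\log^2N$.

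By (8), there is no clipping at this stage. So $\theta_n=\hat\theta_n$ and $t_i=u_i(\hat\theta_n)$. Lemma 1 and uniform continuity of $f$ give
$$\lambda_{\min}\Big(\sum_{i\le n}f(t_i)f(t_i)^\top\Big)\ge cm.\tag{10}$$

**Step 4: consistency.** Put $K=(\log N)^{1/3}$. The terms of (10) with $|t_i|>K$ have total norm at most $CNK^2e^{-K}=o(m)$. On $[-K-2,K+2]$ we have $F'\ge N^{-1/10}$. By (7), at most $CN^{1/5}\log N=o(m)$ indices have both $|t_i|\le K$ and $|t_i-x_i|>1$.

Hence (10) remains true, with a smaller $c$, for the sum over $S=\{i\le n:|x_i|\le K+1\}$. The function $w$ is bounded, and the linear map $(1,x_i)\mapsto(1,t_i)$ has norm $O(\log N)$. Therefore
$$\lambda_{\min}\Big(\sum_{i\in S}(1,x_i)^\top(1,x_i)\Big)\ge cN/\log^7N.$$
Apply (7) at time $N$, restrict the sum to $S$, and use (2). This gives
$$C\log N\ge N^{-1/5}K^{-2}\frac{N}{\log^7N}\min\{1,|\hat\theta_N-\theta^*|^2\}.$$
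Thus $\hat\theta_N\to\theta^*$.

The intervals $I_n$ increase, so the clipped values $\theta_n$ also converge. Step 3 shows that $\theta_n=\hat\theta_n$ infinitely often, so their limit is $\theta^*$. Finally, apply Lemma 2 on $[-\infty,\infty]$, with $f_\theta(\pm\infty)=0$ and $\theta$ near $\theta^*$. ∎

## 7. Proof of Theorem C

Put $g_\theta(x)=\eta(x,\theta)-\eta(x,\theta^*)$. The estimator minimizes
$$T_n(\theta)=\sum_{i\le n}\big(g_\theta(x_i)^2-2g_\theta(x_i)e_i\big),\qquad T_n(\hat\theta_n)\le T_n(\theta^*)=0.$$

### Part (a)

The danger is that the estimator alternates forever between several parameters that fit the frequently sampled points. We show that during periods of unusually small noise, a single parameter controls the design.

Without changing the law of the process, assign the error $e_{x,j}$ to the $j$th visit to $x$, using an i.i.d. array. Put $S_x(m)=\sum_{j\le m}e_{x,j}$ and $n_x=n\xi_n(x)$. Then
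$$T_n(\theta)=\sum_x\big(n_xg_\theta(x)^2-2g_\theta(x)S_x(n_x)\big).$$

**Step 1: three almost sure facts.** First, $T_n(\hat\theta_n)\le0$, Cauchy–Schwarz and the law of the iterated logarithm give
$$\sum_xn_xg_{\hat\theta_n}(x)^2=O(\log\log n).\tag{11}$$

Second, there is a sequence $N\to\infty$ along which
$$\max_x\max_{m\le N}|S_x(m)|=o(\sqrt N).\tag{12}$$
Indeed, by Donsker's theorem, the probability that the left side is at most $\varepsilon\sqrt N$ has a positive limit for every $\varepsilon>0$. The lower limit of the left side divided by $\sqrt N$ is almost surely constant, by Kolmogorov's zero–one law. That constant must be zero.

Third, let $A$ be the set of points visited infinitely often, and let $m_x$ be the total number of visits to $x\notin A$. Define
$$Z_A=\{\theta\in\Theta:g_\theta=0\text{ on }A\},\qquad D(\theta)=\sum_{x\notin A}\big(m_xg_\theta(x)^2-2g_\theta(x)S_x(m_x)\big).$$
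Then $D$ has a unique minimizer $\theta'$ on $Z_A$.

To prove this, it suffices to consider each of the countably many deterministic choices of $A$ and $(m_x)$ with $m_x\ge1$ at all starting points outside $A$. Index coordinates by the $x\notin A$ with $m_x>0$. The map $\theta\mapsto(\sqrt{m_x}\,g_\theta(x))_x$ is injective on $Z_A$, because the starting design identifies every parameter. In particular, if there are no coordinates, $Z_A$ is a singleton. Otherwise, minimizing $D$ means finding a point of the compact image nearest to $(S_x(m_x)/\sqrt{m_x})_x$. This random vector has a density. Nearest points are unique wherever the distance function is differentiable, hence almost everywhere by Rademacher's theorem.

**Step 2: one parameter controls the design.** Fix $\delta>0$ and let $N$ run through the sequence in (12). We claim that $\hat\theta_n\to\theta'$ uniformly over those $n<N$ with $\lambda_{\min}V_n(\hat\theta_n)>\delta N$.

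Take any sequence of such indices. Necessarily $n\to\infty$. Pass to a subsequence on which $\hat\theta_n\to\theta''$ and $n_x/N\to\pi_x$ for every $x$. Then
$$\sum_x\pi_xf_{\theta''}(x)f_{\theta''}(x)^\top\succeq\delta I.$$
By (11), every $x$ with $\pi_x>0$ belongs to $A_0=\{x\in A:g_{\theta''}(x)=0\}$. Put $\Delta=\hat\theta_n-\theta''$, and split $T_n(\hat\theta_n)$ into three parts.

- On $A_0$, we have $g_{\hat\theta_n}(x)=f_{\theta''}(x)^\top\Delta+o(|\Delta|)$. By (12), these terms sum to at least $\frac12\delta N|\Delta|^2-o(\sqrt N)|\Delta|\ge-o(1)$.
- Each term with $x\in A\setminus A_0$ tends to $+\infty$, since $n_x\to\infty$ and $S_x(n_x)=o(n_x)$.
- The terms outside $A$ sum to $D(\theta'')+o(1)$.

But $T_n(\hat\theta_n)\le T_n(\theta')=D(\theta')$ for large $n$. So $A_0=A$, which means $\theta''\in Z_A$, and $D(\theta'')\le D(\theta')$. Hence $\theta''=\theta'$, proving the claim.

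By Lemma 2(i), only $C(1+\delta N)$ indices were excluded. Since $\delta$ is arbitrary, Lemma 2(ii) gives $M(\xi_N,\theta')\to M_*(\theta')$ along (12). Every limit point of these $\xi_N$ is therefore optimal at $\theta'$. It is supported in $A$, where $\theta'$ and $\theta^*$ have the same means. The hypothesis of (a) forces $\theta'=\theta^*$.

**Step 3: convergence along the whole sequence.** Let $\mathcal G$ be the compact set of designs optimal at $\theta^*$. Each identifies $\theta^*$. By a finite covering, there are $\gamma>0$ and a neighbourhood $\mathcal U$ of $\mathcal G$ such that $\{x:\xi(x)\ge\gamma\}$ identifies $\theta^*$ for every $\xi\in\mathcal U$.

Call $N$ *good* if $\xi_N\in\mathcal U$. Step 2 provides infinitely many good integers. By (11), finiteness of $\mathcal X$ and compactness of $\Theta$,
$$\max_{N\le n\le N^2}|\hat\theta_n-\theta^*|\to0\quad\text{as }N\to\infty\text{ through good integers}.\tag{13}$$
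Lemma 2(ii), applied along the squares of the good integers, shows that $N^2$ is good for every large good $N$. The intervals in (13) therefore cover all large integers. Thus $\hat\theta_n\to\theta^*$, and Lemma 2 gives convergence of the information matrices. ∎

### Part (b)

Suppose that $\theta'\ne\theta$ has the same means as $\theta$ on $X_*(\theta)$. Under $P_\theta$, consistency and Lemma 2 give $V_n(\hat\theta_n)/n\to M_*(\theta)$. Since $\mathcal X$ is finite, (W) eventually selects only points of $X_*(\theta)$. So for some $k$, the event
$$\Omega_k=\{\hat\theta_n\to\theta,\ x_i\in X_*(\theta)\text{ for all }i>k\}$$
has positive $P_\theta$-probability.

While the design stays in $X_*(\theta)$, the conditional response laws under $\theta$ and $\theta'$ coincide. On $\Omega_k$, the density of $P_{\theta'}$ with respect to $P_\theta$ is therefore the likelihood ratio of the first $k$ observations. This ratio is positive. Hence $P_{\theta'}(\hat\theta_n\to\theta)>0$, contradicting consistency at $\theta'$. ∎

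### Part (c)

By [9, Lemma 3.1(c)], $n^{-1}\sup_\theta|\sum_{i\le n}g_\theta(x_i)e_i|\to0$ almost surely. Hence $\int g_{\hat\theta_n}^2d\xi_n\to0$.

For each large $N$, Lemma 2(i) gives $n<N$ with $\lambda_{\min}V_n(\hat\theta_n)\ge cN$. In particular $N/n$ is bounded, so also $\int g_{\hat\theta_N}^2d\xi_n\to0$.

From any subsequence of $N$, extract one on which $\xi_n\to\xi$ weakly, $\hat\theta_n\to\theta'$ and $\hat\theta_N\to\theta''$. Both $g_{\theta'}$ and $g_{\theta''}$ vanish on the support of $\xi$. Since $M(\xi,\theta')$ is nonsingular, that support identifies $\theta'$. Hence $\theta''=\theta'=\theta^*$. This proves consistency, and Lemma 2 gives convergence of the information matrices. ∎

## 8. Asymptotic normality

The remaining argument is standard; compare [9]. Let $l_i(\theta)$ be the $i$th log-likelihood term in Theorems A and B, and set $\sigma_e=1$ there. In Theorem C, let $l_i(\theta)=-\frac12(y_i-\eta(x_i,\theta))^2$. Write $J_i=f_{\theta^*}(x_i)f_{\theta^*}(x_i)^\top$. We have proved that $n^{-1}\sum_{i\le n}J_i\to M_*:=M_*(\theta^*)$ almost surely.

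The scores $\nabla l_i(\theta^*)$ are martingale differences with conditional covariance $\sigma_e^2J_i$. They have bounded conditional fourth moments in Theorems A and B. In Theorem C they are bounded predictable multiples of the i.i.d. errors. In each case the conditional Lindeberg condition holds. The martingale central limit theorem [12, Corollary 3.1] gives
$$n^{-1/2}\sum_{i\le n}\nabla l_i(\theta^*)\Rightarrow N(0,\sigma_e^2M_*).$$

The matrices $-\nabla^2l_i(\theta^*)$ have conditional mean $J_i$ and bounded conditional second moments. Their averages therefore converge to $M_*$. Moreover, the conditional second moment of
$$\sup_{|\theta-\theta^*|\le\varepsilon}\|\nabla^2l_i(\theta)-\nabla^2l_i(\theta^*)\|$$
tends to zero with $\varepsilon$, uniformly in $x_i$. In Theorems A and C this follows from uniform continuity, since the Hessian is affine in $y_i$. In Theorem B the same argument covers bounded $x_i$. For large $|x_i|$, note that $(\log F)''$ is bounded and decays at least exponentially at $+\infty$, while discordant responses are exponentially rare.

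Consequently $-n^{-1}\sum_{i\le n}\nabla^2l_i\to M_*$ uniformly on the segment joining $\theta^*$ to $\hat\theta_n$. At an interior $\theta^*$, the score vanishes at $\hat\theta_n$ for all large $n$. Taylor's formula gives
$$\sqrt n(\hat\theta_n-\theta^*)=(M_*+o(1))^{-1}\,n^{-1/2}\sum_{i\le n}\nabla l_i(\theta^*)\Rightarrow N(0,\sigma_e^2M_*^{-1}).$$
This completes the proofs of Theorems A, B and C. ∎
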